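\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=27mm,right=27mm,top=26mm,bottom=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Li}{Li}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The sharp star threshold for integer partitions]{Intersecting integer partitions:\\ the sharp star threshold and\\ a complete intersection theorem}
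\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically when the partitions with at least $t$ ones become the largest $t$-intersecting family of partitions of $n$ into $k$ parts. The threshold for $n-k$ is an explicit function of $t$ and $d=k-t$, valid uniformly in $t$ as $d\to\infty$. It is asymptotic to $1.2118\ldots k^2$ for $t=1$, to $tk^2$ when $t\to\infty$ and $t=o(k)$, and to $d^3/e$ when $t\ge d/\sqrt e$. In particular, we find the best constant in the bound $n\ge Ctk^2$ announced by Person and Schweser.

We deduce this from an exact result of Ahlswede--Khachatrian type. If $d$ is large and $n-k\ge\max\{1.22,\eps\min(t,d)\}\,d^2$, then every largest family consists of the partitions having at least $t+r$ parts in a fixed multiset of size $t+2r$.
\end{abstract}
\maketitle

\section{Introduction}
Erd\H{o}s, Ko and Rado~\cite{EKR} asked how many $k$-subsets of $[n]$ one can choose so that any two share $t$ elements. The answer came in two stages. Frankl~\cite{Frankl} and Wilson~\cite{Wilson} found the threshold $n=(t+1)(k-t+1)$ from which the sets through $t$ fixed points are optimal. Ahlswede and Khachatrian~\cite{AK} then showed that below it one should take the sets with at least $t+r$ elements in $[t+2r]$, for a suitable $r$. F\"uredi, Gerbner and Vizer~\cite{FGV} obtained a version for multisets. This paper treats both stages for integer partitions.

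Let $P_{n,k}$ be the set of partitions of $n$ into $k$ positive parts, viewed as multisets, and let $p(n,k)=|P_{n,k}|$. A family $\cF\subseteq P_{n,k}$ is \emph{$t$-intersecting} if $|\lambda\cap\nu|\ge t$ for all $\lambda,\nu\in\cF$, where multiplicities count. For a multiset $B$ of $t+2r$ positive integers, the \emph{ball}
\[
 \cF_B=\{\lambda\in P_{n,k}:|\lambda\cap B|\ge t+r\}
\]
with \emph{centre} $B$ and \emph{radius} $r$ is such a family. Balls of radius $0$ are the \emph{full $t$-stars}. The \emph{canonical star} $\cT_{n,k,t}$ has $t$ ones as its centre. Throughout, we put
\[
 d=k-t,\qquad m=n-k,\qquad \Delta=|\cT_{n,k,t}|=p(n-t,k-t).
\]

Borg~\cite{Borg} conjectured that the canonical star is largest apart from one exceptional case, and proved this for $n\ge3tk^5$. Person and Schweser~\cite{PS} proved it for $n\ge Ak^3$, with $A>24$ and $k$ large, and noted that a theorem of Wen and Lv~\cite{WL} allows $A>2e$. They also disproved the conjecture, by showing that the ball with centre $[t+2]$ is larger when $n=\lfloor tk^2/3\rfloor$, $t\le\lceil k/4\rceil$ and $k$ is large. The strongest star bound known to us is announced in \cite[Theorem~7.1]{PS}: the condition $n\ge Ctk^2$ suffices for large $k$, with an unspecified absolute constant $C$.

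To state the threshold, put
\[
 I(v)=\int_0^v\frac{y\,dy}{e^y-1},\qquad
 c_t=\frac{I(\log(1+1/t))}{t\log^2(1+1/t)}.
\]
These constants appear in \cite[Corollary~5.3]{PS} as the points where, for fixed $t$, the ball with centre $[t+2]$ overtakes the star. We have $c_1=\pi^2/(12\log^22)-1/2=1.2118\ldots$, $c_2=1.113\ldots$, and $1<c_t\le1+1/(2t)$. Define
\begin{equation}\label{eq:m0}
 x=\min\{t/d,e^{-1/2}\},\qquad m_0(d,t)=c_t\,\varphi\,x\,d^3,
\end{equation}
where $\varphi\in[e^{-1/2},1)$ is the solution of $2\varphi\log(1/\varphi)=x$.

\begin{theorem}[Sharp star threshold]\label{thm:threshold}
For every $0<\eps<1/2$ there is $d_0$ such that the following hold for all $d\ge d_0$ and all $t\ge1$.
\begin{enumerate}
\item If $m\ge(1+\eps)m_0(d,t)$, then $\cT_{n,k,t}$ is the unique largest $t$-intersecting family in $P_{n,k}$.
\item If $\eps m_0(d,t)\le m\le(1-\eps)m_0(d,t)$, then some ball of radius $1$ is larger than $\cT_{n,k,t}$.
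\end{enumerate}
\end{theorem}

Thus the threshold is asymptotic to $c_ttk^2$ when $t=o(k)$. From $t=d/\sqrt e$ onwards it stops growing with $t$ and is asymptotic to $d^3/e$. In that range the competing centre consists of ones and about $d/\sqrt e$ further distinct values.

\begin{corollary}[The optimal constant]\label{cor:constant}
Let $A>c_1$ and let $k$ be sufficiently large. If $1\le t<k$ and $n\ge Atk^2$, then the largest $t$-intersecting families in $P_{n,k}$ are exactly the full $t$-stars of size $p(n-t,k-t)$. This is false for every $A<c_1$.
\end{corollary}

Our second theorem identifies the extremal families. For $t\ge2$ its range extends to both sides of the threshold.

\begin{theorem}[Complete intersection theorem]\label{thm:complete}
For every $\eps>0$ there are $d_0,r_0$ such that, if $d\ge d_0$, $t\ge1$ and
\[
 m\ge(c_1+\eps)d^2,\qquad m\ge\eps\min(t,d)\,d^2,
\]
then every largest $t$-intersecting family in $P_{n,k}$ is a ball of radius $r\le r_0$. If moreover $d$ is large in terms of $t$ and $\eps$, then this ball is the canonical star or has centre $[t+2r]$.
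\end{theorem}

At $m\sim c_1d^2$ with $t$ fixed, each small value occurs in about half of all partitions. The first hypothesis is therefore the analogue of $k\le(1/2-\eps)n$ for sets.

\subsection*{Proof strategy.}
We first show that a largest family lies almost entirely in a ball. Following Fristedt~\cite{Fristedt}, we view a random partition as independent geometric multiplicities conditioned on their totals. Adding random parts reduces the cost of this conditioning to a constant factor. For bounded $t$ we can then use the junta method of Dinur and Friedgut~\cite{DF} and a stability theorem of Ellis, Keller and Lifshitz~\cite{EKL}. When every value is rare, we find the centre by entropy, with a sequential coupling in the style of Marton~\cite{Marton}. We then refine it in the spirit of the spread approximations of Kupavskii and Zakharov~\cite{KZ}.

Next we show that any members outside the ball exclude a greater number of partitions inside it. This plan is the bootstrapping of~\cite{EKL}, and our proof uses shifting and lattice walks as in~\cite{Frankl}. Shifting changes the sum of a partition, so we release a few parts and use them to restore the sum.

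\subsection*{Organization}
Section~\ref{sec:tools} collects notation and tools, and Section~\ref{sec:estimates} contains the partition estimates. The two steps above occupy Sections~\ref{sec:approx} and~\ref{sec:avoid}. Theorems~\ref{thm:complete} and~\ref{thm:threshold} are proved in Sections~\ref{sec:complete} and~\ref{sec:threshold}. Section~\ref{sec:conclude} lists what remains open.

\subsection*{Statement on AI use.}
This paper was written by an AI system. Its proofs have not been independently checked.

\section{Occurrence labels and biased measures}\label{sec:tools}

A multiset $Q$ has multiplicities $m_Q(a)$, set of values $\supp Q$, sum $\sigma(Q)$ and \emph{excess} $\ex Q=\sigma(Q)-|Q|$. As in~\cite{Borg,PS}, its \emph{labels} are the elements of $S_Q=\{(a,j):1\le j\le m_Q(a)\}$. The multiset $Q+Q'$ is obtained by adding multiplicities, and $Q\setminus Q'$ by subtracting them and truncating at zero. We say that $Q$ \emph{avoids} a set or multiset if the two have no value in common.

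Let $Z(M,L)=p(M+L,L)$ count the partitions with $L$ parts and excess $M$. Then $Q$ lies in $Z(m-\ex Q,k-|Q|)$ members of $P_{n,k}$, and $\Delta=Z(m,d)$. The function $Z(M,L)$ is nondecreasing in $M$ for $L\ge1$, and strictly increasing for $L\ge3$ and $M\ge1$. Hence, for $d\ge3$ and $m\ge2$, the canonical star is the only largest full $t$-star. A partition of excess at most $m$ has at most $\sqrt{2m}+1$ distinct values.

\subsection{Very large $n$}
Borg's inequality \cite[Lemma~2.2]{Borg} (see \cite[Lemma~3.1]{PS}) gives
\begin{equation}\label{eq:borg}
 Z(M,L)\ge\frac{M}{2L^3}\,Z(M,L-1)\qquad(L\ge2,\ M\ge2L^3).
\end{equation}
With the usual branching argument, it disposes of very large $m$.

\begin{lemma}\label{lem:large}
Let $d\ge2$, and let $m\ge d^{30}$ exceed a suitable absolute constant. A $t$-intersecting family $\cF\subseteq P_{n,k}$ that lies in no full $t$-star has fewer than $\Delta$ members.
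\end{lemma}
\begin{proof}
A \emph{cover} is a multiset sharing at least $t$ parts with each member. A smallest cover has size $t+j$ with $1\le j\le d$, and has at most $\sqrt{2m}+1+d\le2\sqrt m$ distinct values. So it has at most $(2\sqrt m)^j$ submultisets of size $t$, and every member contains one of them.

If $T$ is not a cover, take $\nu\in\cF$ with $|T\cap\nu|<t$, and take $d+1$ labels in $S_\nu\setminus S_T$. Every member has one of these labels. Hence a member containing $T$ contains one of at most $d+1$ multisets $T+\{a\}$. After $j$ such steps we have at most $(2\sqrt m(d+1))^j\le m^{0.55j}$ multisets of size $t+j$, and every member contains one of them. By~\eqref{eq:borg}, each lies in at most $(m^{0.9}/2)^{-\min(j,d-1)}\Delta$ partitions. This suffices for $d\ge3$, since then $\min(j,d-1)\ge2j/3$.

If $d=2$, take distinct $\lambda_0,\lambda_1\in\cF$. Their sums agree, so $K=\lambda_0\cap\lambda_1$ has exactly $t$ parts. A member missing two parts of $K$ contains all labels of $\lambda_0$ and $\lambda_1$ outside $S_K$. It is determined by the two missing parts, whose sum is prescribed, so there are $O(\sqrt m)$ such members. Every other member contains one of $O(\sqrt m)$ submultisets of $\lambda_0$ of size $t$. By the branching step, each of these lies in at most three members. Thus $|\cF|=O(\sqrt m)<m/2<\Delta$.
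\end{proof}

\subsection{Biased measures}
Let $\mu_p$ be the law of a random subset of a finite set that contains each element independently with probability $p$. Every up-set $\cV$ satisfies \cite[Theorem~2.38]{Grimmett}
\begin{equation}\label{eq:power}
 \mu_{p'}(\cV)\ge\mu_p(\cV)^{\log p'/\log p}\qquad(0<p\le p'<1).
\end{equation}
Put $a_r(p)=\Pr[\operatorname{Bin}(t+2r,p)\ge t+r]$ and $a^*(p)=\max_ra_r(p)$. On $(0,1/2)$ we have $a_r\to0$ locally uniformly, so $a^*$ is continuous. By \cite[Lemma~2.5]{Filmus},
\begin{equation}\label{eq:ar}
 a_r(p)>a_{r+1}(p)\qquad\text{if }0<p<\frac{r+1}{t+2r+1}.
\end{equation}

\begin{theorem}[Ellis, Keller and Lifshitz {\cite[Theorem~1.10]{EKL}}]\label{thm:EKL}
For every $t\ge1$ and $\zeta>0$ there is $C$ with the following property. Let $\zeta\le p\le1/2-\zeta$, and let $\cU$ be a $t$-intersecting family of subsets of a finite set with $\mu_p(\cU)\ge(1-\eta)a^*(p)$. Then there are $r\ge0$ and a set $B^*$ of size $t+2r$ such that
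\[
 \mu_p\{W\in\cU:|W\cap B^*|<t+r\}\le C\eta^{\log p/\log(1-p)}.
\]
\end{theorem}

We also use the following standard consequence of Russo's formula and Friedgut's junta theorem; see~\cite{DF}.

\begin{theorem}[Friedgut~\cite{Friedgut}]\label{thm:junta}
For all $\zeta,\eta,\delta>0$ there is $h$ with the following property. For every up-set $\cU$ and every interval of length $\eta$ in $[\zeta,1-\zeta]$, there are $p$ in the interval and a family $\mathcal J$ depending on at most $h$ coordinates such that $\mu_p(\cU\triangle\mathcal J)\le\delta$.
\end{theorem}

\subsection{Shifting and entropy}
Repeated right shifts turn a down-set $\cD\subseteq2^{[n]}$ into a down-set with the same number of sets of each size and with the property
\begin{equation}\label{eq:shifted}
 A\in\cD,\quad |A'\cap[j]|\le|A\cap[j]|\ \text{ for all }j\quad\Longrightarrow\quad A'\in\cD.
\end{equation}
If a weight $w(A)$ never increases when an element of $A$ is moved to the right, then these shifts do not increase $\sum_{A\in\cD}w(A)$.

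We write $H$ for entropy and $D(X\|\pi)$ for the relative entropy of the law of $X$ with respect to $\pi$. For numbers, $h(x)$ and $D(x\|z)$ are the corresponding quantities for Bernoulli variables. Besides the chain rule and data processing, we use
\begin{equation}\label{eq:DV}
 D(X\|\pi)\ge\E f(X)-\log\E_\pi e^f,\qquad
 \Pr[X\in\mathcal E]\log\frac1{\pi(\mathcal E)}\le D(X\|\pi)+\log2.
\end{equation}

\section{Uniform bounds for partition numbers}\label{sec:estimates}

\subsection{The Szekeres--Canfield formula}
For $M,L>0$, define $v=v(M,L)$ by $I(v)/v^2=M/L^2$, and put $q(M,L)=1-e^{-v}$. Both decrease with $M/L^2$. Let
\begin{equation}\label{eq:Phi}
 \Phi(M,L)=\inf_{\alpha,\beta>0}\Bigl\{\alpha L+\beta M+\frac{\Li_2(e^{-\alpha})}\beta\Bigr\},
 \qquad\frac{\Li_2(e^{-\alpha})}\beta=\int_0^\infty\log\frac1{1-e^{-\alpha-\beta a}}\,da.
\end{equation}
The expression in braces is convex. Since $I(v)=\Li_2(1-e^{-v})$, it is stationary at $e^{-\alpha}=q(M,L)$ and $\beta=v/L$. Hence
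\[
 \Phi=L\bigl(2I(v)/v-\log q(M,L)\bigr),\qquad \Phi_L=-\log q(M,L),\qquad \Phi_M=v/L,
\]
and $\Phi$ extends continuously by $\Phi(M,0)=0$. The formula of Szekeres~\cite{Szekeres}, in Canfield's uniform version~\cite{Canfield}, states that
\begin{equation}\label{eq:szekeres}
 Z(M,L)=(1+o(1))\frac{f(L/\sqrt M)}{M}\,e^{\Phi(M,L)}\qquad(M,L\to\infty).
\end{equation}
By \cite[Lemma~3.3]{PS}, the function $f$ is positive and continuous on $[0,\infty)$. By the same lemma, $q(M,L)\le v\le L^2/M$, these three quantities are asymptotically equal as $L^2/M\to0$, and the derivative of $\log v$ with respect to $\log(L^2/M)$ lies in $(0,1]$.

From now on,
\[
 q=q(m,d),\qquad\gamma=v(m,d)/d,\qquad\theta=\log(1/q).
\]
We argue along sequences of triples $(n,k,t)$ and pass to subsequences freely. Until the end of Section~\ref{sec:complete} we assume
\begin{equation}\label{eq:standing}
 d\to\infty,\qquad m\le d^{30},\qquad q\to q_0<\tfrac12,\qquad q\min(t,d)=O(1).
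\end{equation}
If $q_0>0$, we may take $t$ to be fixed. The letters $c,C$ denote positive constants that may depend on the sequence. Note that $q\asymp d^2/m$, $\gamma\asymp d/m$ and $\gamma\ge q/d$.

\begin{lemma}[Local ratios]\label{lem:ratio}
\leavevmode
\begin{enumerate}
\item If $|j|=O(1)$ and $0\le E=O(1/\gamma)$, then $Z(m-E,d-j)=(1+o(1))q^je^{-\gamma E}\Delta$.
\item For every fixed $q'>q_0$ there is $\delta>0$ such that, for large $d$, we have $Z(M,L-1)\le q'Z(M,L)$ whenever $M\ge(1-\delta)m$ and $1\le L\le d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Between $(m,d)$ and $(m-E,d-j)$, the ratio $L^2/M$ changes by a factor $1+O(1/d)$. So $\Phi_L=\theta+O(1/d)$ and $\Phi_M=\gamma(1+O(1/d))$ there, and (1) follows from~\eqref{eq:szekeres}. In (2), if $L\ge\sqrt d$, then \eqref{eq:szekeres} bounds the ratio by $(1+o(1))q((1-\delta)m,d)$. If $2\le L<\sqrt d$, then \eqref{eq:borg} bounds it by $o(1)$. Finally, $Z(M,0)=0$.
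\end{proof}

\subsection{Comparison with a product measure}
Let $U_{a,j}$, for $a\in[n]$ and $j\ge1$, be independent and uniform on $[0,1]$. Put
\[
 z_a=qe^{-\gamma(a-1)},\qquad z_a^+=\max\{z_a,q/e\}.
\]
Let $\xi$ be the multiset in which $a$ has multiplicity $\max\{j\ge0:U_{a,1},\dots,U_{a,j}\le z_a\}$, and define $\xi^+$ in the same way from $z_a^+$. Their laws $\pi$ and $\pi^+$ are products of geometric distributions. We have $\pi(Q)=q^{|Q|}e^{-\gamma\ex Q}\prod_a(1-z_a)$, and comparison with an integral gives $\prod_a(1-z_a)\ge ce^{-\Li_2(q)/\gamma}$. Since $\Phi(m,d)=d\theta+\gamma m+\Li_2(q)/\gamma$, formula~\eqref{eq:szekeres} yields
\begin{equation}\label{eq:atom}
 \pi(Q)\ge\frac{c}{m\Delta}\,q^{|Q|-d}e^{\gamma(m-\ex Q)}.
\end{equation}

\begin{lemma}\label{lem:fourier}
Let a random multiset have independent multiplicities. Suppose that every value in $A=\{a:2<\gamma(a-1)\le3\}$ has multiplicity $0$ with probability at least $c$, and multiplicity $1$ with probability at least $cq$. Then its size and sum take any given pair of values with probability $O(1/m)$.
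\end{lemma}
\begin{proof}
The characteristic function of the pair at $(\phi,\psi)$ has modulus at most
\[
 \exp\Bigl(-cq\sum_{a\in A}(1-\cos(\phi+a\psi))\Bigr).
\]
Let $\bar a$ be the midpoint of $A$, put $\phi'=\phi+\bar a\psi$, and take $|\phi'|,|\psi|\le\pi$. The cosines sum to $\cos\phi'\cdot\sin(|A|\psi/2)/\sin(\psi/2)$. As $q|A|\asymp d$, the modulus is at most $\exp(-cd\min\{1,\phi'^2+|A|^2\psi^2\})$. Its integral is $O(1/(d|A|)+e^{-cd})=O(1/m)$.
\end{proof}

The lemma applies to $\pi$. Together with~\eqref{eq:atom}, it gives
\begin{equation}\label{eq:upper}
 Z(m-E,d-j)\le Cq^je^{-\gamma E}\Delta\qquad\text{for all integers }E\ge0\text{ and }j.
\end{equation}

Given a multiset $Y$ with values in $[n]$, let $Y^+$ be sampled from the law of $\xi^+$ conditional on $\xi=Y$. Then $Y^+\supseteq Y$, and the two agree on all values with $\gamma(a-1)\le1$. A value outside $Y$ enters $Y^+$ with probability at most $q$. The next lemma shows that this operation removes the factor $m$ in~\eqref{eq:atom}.

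\begin{lemma}[Sprinkling]\label{lem:sprinkle}
Let $Y$ be a random partition with $d+j$ parts and a fixed excess at most $m$. Suppose that it takes each of its possible values with probability at most $1/N$. Then
\[
 D(Y^+\|\pi^+)\le\log(\Delta/N)+j\theta+C.
\]
In particular, if $\cV$ is the up-set generated by the supports of $N$ such partitions, then
\begin{equation}\label{eq:upset}
 \mu_q(\cV)\ge cq^jN/\Delta.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of all partitions with this size and excess. By~\eqref{eq:atom}, they have a common $\pi$-measure $w\ge cq^j/(m\Delta)$. Put $g(X)=\Pr[\xi\in\mathcal P\mid\xi^+=X]$. Then $\Pr[Y^+=X]\le\pi^+(X)g(X)/(Nw)$. By Jensen's inequality, it suffices to show that $\E g(Y^+)\le C/m$.

Fix $Y$, sample $Y^+$, and sample $\tilde Y$ from the law of $\xi$ given $\xi^+=Y^+$. Then $\E g(Y^+)=\Pr[\tilde Y\in\mathcal P]$, and $\tilde Y$ has independent multiplicities. For $a\in A$ we have $e^{-2}\le z_a/z_a^+\le e^{-1}$. So $a$ occurs in $Y^+$ with probability at least $cq$. If it does, its multiplicity in $\tilde Y$ equals each of $0$ and $1$ with probability at least $c$. If it does not, that multiplicity is $0$. Lemma~\ref{lem:fourier} therefore applies to $\tilde Y$.

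For~\eqref{eq:upset}, take $Y$ uniform on the $N$ partitions. Then $\supp Y^+\in\cV$ always, so \eqref{eq:DV} bounds $\pi^+(\supp\in\cV)$ from below. This probability is at most $\mu_q(\cV)$, because $z_a^+\le q$.
\end{proof}

\section{Approximation by a ball}\label{sec:approx}

\begin{proposition}\label{prop:approx}
Assume \eqref{eq:standing}, and let $\cF$ be a largest $t$-intersecting family. Along a subsequence there are a fixed $r$ and multisets $B$ of size $t+2r$ with $|\cF\setminus\cF_B|=o(\Delta)$ and $\ex B=O(1/\gamma)$. Moreover, the following hold.
\begin{enumerate}
\item If $q_0>0$, then $a_r(q_0)=a^*(q_0)$ and $\max B=o(d)$. If also $r\ge1$, then $B$ is a set.
\item If $q_0=0$, then $s=|\supp B|$ satisfies $qs=O(1)$ and
\begin{equation}\label{eq:ballsize}
 1-o(1)\le\frac{|\cF_B|}\Delta\le\frac{(qs)^r}{r!}e^{-\gamma s^2/2}+o(1).
\end{equation}
For every nonempty $\cO\subseteq\cF$, a uniformly random $\lambda\in\cO$ satisfies
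\begin{equation}\label{eq:distance}
 \E|B\setminus\lambda|\le C\max\{1,\log(\Delta/|\cO|)\}.
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{The case $q_0>0$}
Here $t$ is fixed and $p(n,k)\sim q^{-t}\Delta$. Let $\lambda$ be uniform in $P_{n,k}$. By Lemma~\ref{lem:ratio}(1) and~\eqref{eq:upper}, we have $\Pr[Q\subseteq\lambda]=\Pr[Q\subseteq\xi]+o(1)$, uniformly over $Q$ of bounded size. So on any bounded number of values, $\lambda$ and $\xi$ are at total variation distance $o(1)$. Comparing $\cF$ with the balls with centres $[t+2r]$ gives
\begin{equation}\label{eq:lowerF}
 \Pr[\lambda\in\cF]\ge a^*(q_0)-o(1).
\end{equation}

Let $\Omega=[n]\times[k]$. The sets $S_\nu$, $\nu\in\cF$, generate a $t$-intersecting up-set $\cU\subseteq2^\Omega$. For $q\le p\le1/2$, sample $W_p$ from the law of $\{e\in\Omega:U_e\le p\}$ conditional on $\xi^+=\lambda^+$. Then $W_p\supseteq S_\lambda$. The passage from $\lambda$ to $W_p$ treats different values independently and maps $\pi$ to $\mu_p$. Hence $W_p$ has law within $o(1)$ of $\mu_p$ on any bounded set of labels. Also $D(W_p\|\mu_p)\le C$ by Lemma~\ref{lem:sprinkle} and data processing, with $C$ independent of $p$.

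Fix small $\eta,\delta>0$, and apply Theorem~\ref{thm:junta} on $[q_0+\eta,q_0+2\eta]$. By~\eqref{eq:DV},
\[
 \Pr[\lambda\in\cF]\le\Pr[W_p\in\mathcal J]+\Pr[W_p\in\cU\setminus\mathcal J]
 \le\mu_p(\cU)+\delta+\frac C{\log(1/\delta)}+o(1).
\]
Letting $\eta,\delta\to0$ slowly, we obtain a sequence $p\to q_0$ with $p\ge q$ and $\mu_p(\cU)\ge a^*(p)-o(1)$. Take $r$ and $B^*$ from Theorem~\ref{thm:EKL}. Since $a_r(p)\ge a^*(p)-o(1)$, the radius is bounded, and we may assume that it is fixed. Then $a_r(q_0)=a^*(q_0)$.

By~\eqref{eq:DV} again, the event that $W_p\in\cU$ and $|W_p\cap B^*|<t+r$ has probability $o(1)$. Given $\lambda$, we have $W_p\cap B^*=S_\lambda\cap B^*$ with probability at least $4^{-|B^*|}$. So all but $o(\Delta)$ members of $\cF$ have at least $t+r$ labels in $B^*$. These members lie in $\cF_B$, where $B$ is the multiset of first coordinates of $B^*$.

Now \eqref{eq:lowerF} gives $\Pr[|\xi\cap B|\ge t+r]\ge a_r(q_0)-o(1)$. This event requires at least $t+r$ labels $(a,j)\in S_B$ to be \emph{open}, meaning that $U_{a,j}\le z_a$. If $\max B\ge cd$, then one of the $z_a$ is at most $(1-c')q$, and the latter event has probability at most $a_r(q_0)-c''$. Hence $\max B=o(d)$. Suppose that $r\ge1$ and that a value $a$ is repeated in $B$. With probability bounded away from zero, exactly $t+r$ labels are open, $(a,2)$ is open and $(a,1)$ is not. In that event $|\xi\cap B|<t+r$, so we again lose a constant. Thus $B$ is a set.

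\subsection{Finding a centre when $q_0=0$}
In the rest of this section $\theta\to\infty$. The first lemma separates two random multisets that have no popular values.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $(\omega,X)$ and $(\omega',X')$ be random pairs, where $X,X'$ are multisets with values in a set $A\subseteq[n]$. Suppose that every value occurs in each of $X,X'$ with probability at most $\delta$. Suppose also that $X$ given $\omega$, and $X'$ given $\omega'$, have expected relative entropy at most $K$ with respect to the marginal of $\pi^+$ on $A$. Then there is a coupling in which $\omega,\omega'$ are independent and
\[
 \E|X\cap X'|\le C(\delta+\sqrt q)K/\theta.
\]
\end{lemma}
\begin{proof}
Put $p=\sqrt q$. For each $a\in A$, independently, take uniform variables $V_a,V_a'\in[0,1]$ that are never both at most $p$ and are independent given the indicators of $V_a\le p$ and $V_a'\le p$. These indicators have correlation $-p/(1-p)$. Take $\omega,\omega'$ independent of each other and of these variables. Conditioning on the indicators and expanding in the $p$-biased Fourier basis shows that, for functions $g$ of $(\omega,V)$ and $g'$ of $(\omega',V')$,
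\begin{equation}\label{eq:cov}
 \E gg'\le\E g\,\E g'+2p\,(\E g^2\,\E g'^2)^{1/2}.
\end{equation}

Generate $X$ one value at a time. Let $x_{a,j}$ be the conditional probability that $m_X(a)\ge j$, given $\omega$ and the earlier multiplicities. Put $(a,j)$ into $S_X$ if $V_a\le x_{a,j}$, and let $F=\{(a,j):p<V_a\le x_{a,j}\}$. Define $X'$ and $F'$ likewise.

Consider one step, with conditional mean $\bar x=\sum_jx_{a,j}$ and conditional relative entropy $D_a$. The step contributes nothing to $F$ if $\bar x\le p$. Otherwise \eqref{eq:DV} gives $D_a\ge\theta\bar x/4-2q^{3/4}\ge\theta\bar x/8$. By the chain rule, $\E|F|\le8K/\theta$, and similarly for $F'$.

A common label $(a,j)$ of $X$ and $X'$ lies in $F\cap F'$, or lies in $F$ while $V_a'\le p$, or lies in $F'$ while $V_a\le p$. The last two kinds number at most $2p(\E|F|+\E|F'|)$ in expectation. Each label lies in $F'$ with probability at most $\delta$. So \eqref{eq:cov} and the Cauchy--Schwarz inequality give $\E|F\cap F'|\le\delta\E|F|+2p(\E|F|\,\E|F'|)^{1/2}$.
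\end{proof}

\begin{lemma}[An approximate centre]\label{lem:centre}
Let $\Lambda\ge1$. Let $\lambda$ be a random member of a $t$-intersecting family in $P_{n,k}$, taking each of its values with probability at most $e^\Lambda/\Delta$. Then there is a multiset $B$ with
\[
 t-C\Lambda\le|B|\le t,\qquad|\supp B|\le C\Lambda/q,\qquad\E|B\setminus\lambda|\le C\Lambda.
\]
\end{lemma}
\begin{proof}
Let $X=\lambda^+$, so that $D(X\|\pi^+)\le t\theta+C\Lambda$ by Lemma~\ref{lem:sprinkle}. Put $x_{a,j}=\Pr[m_X(a)\ge j]$, and call $a$ \emph{heavy} if $x_{a,1}>\sqrt q$. In this proof, sums over $a$ run over heavy values. Let $D_a$ be the relative entropy of $m_X(a)$ with respect to its law under $\pi^+$. Let $K$ be the expected relative entropy of the remaining multiplicities, given the heavy ones. Then
\begin{equation}\label{eq:chain}
 \sum_aD_a+K\le t\theta+C\Lambda.
\end{equation}
Apply Lemma~\ref{lem:coupling} to two copies of $X$, with the heavy multiplicities as $\omega$. The copies always $t$-intersect, so
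\begin{equation}\label{eq:inter}
 t\le\sum_{a,j}x_{a,j}^2+\frac K{2\theta}.
\end{equation}

Fix a heavy $a$, and put
\[
 b_a=|\{j:x_{a,j}>1/2\}|,\qquad
 u_a=\E|m_X(a)-b_a|=\sum_j\min(x_{a,j},1-x_{a,j}),
\]
and $\eps_a=\min\{1,\gamma(a-1)\}$. Since $\log(1/z_a^+)=\theta+\eps_a$ and $\E m_X(a)\ge b_a/2$,
\[
 D_a-\theta\sum_jx_{a,j}^2\ge\frac{\eps_ab_a}2+\theta\sum_jx_{a,j}(1-x_{a,j})-H(m_X(a)).
\]
The last sum is at least $\max\{u_a/2,u_a-u_a^2\}$. For every $\beta\ge2$ we have
\[
 H(m_X(a))\le\beta u_a+\log\sum_{i\in\mathbb Z}e^{-\beta|i|}\le\beta u_a+3e^{-\beta}.
\]
Take $\beta=\theta-2$ if $u_a\le1/\theta$, and $\beta=\theta/4$ otherwise. In both cases, for small $q$,
\[
 D_a-\theta\sum_jx_{a,j}^2\ge\frac{\eps_ab_a}2+u_a-23q.
\]
If $b_a=0$, then $u_a>\sqrt q$, so $u_a-23q\ge u_a/2$. Let $s$ be the number of heavy values with $b_a\ge1$. Combining these estimates with \eqref{eq:chain} and \eqref{eq:inter} gives
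\begin{equation}\label{eq:master}
 K+\sum_au_a+\sum_a\eps_ab_a\le C\Lambda+46qs.
\end{equation}

If $t\le d$, then $qt=O(1)$. Each value with $b_a\ge1$ has $D_a\ge\theta/2-\log2$, so \eqref{eq:chain} gives $qs\le C\Lambda$. If $t>d$, then $qd=O(1)$. Each $a>100d$ has $\eps_a\ge100q$, so $qs\le C+\frac1{100}\sum_a\eps_ab_a$. In either case, both $qs$ and the left side of \eqref{eq:master} are at most $C\Lambda$.

Let $B$ have multiplicities $b_a$. Then $\E|B\setminus X|\le\sum_au_a\le C\Lambda$, and \eqref{eq:inter} gives $|B|\ge t-C\Lambda$. Delete from $B$ the at most $C\Lambda$ parts with $\eps_a=1$. On the remaining values $X$ agrees with $\lambda$. Finally, delete further parts if $|B|>t$.
\end{proof}

\subsection{The case $q_0=0$}
A \emph{piece} is a triple $(\cG,B,r)$, defined along a subsequence, such that
\begin{itemize}
\item $\cG\subseteq\cF$ and $|\cG|\ge c\Delta$;
\item $|B|=t+O(1)$ and $|\supp B|=O(1/q)$;
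\item $r$ is fixed and $|B\setminus\lambda|=r$ for all $\lambda\in\cG$.
\end{itemize}
There are $O(q^{-r})$ choices for $\lambda\cap B$. So \eqref{eq:upper} gives $|\cG|=O(q^{|B|-2r-t}\Delta)$, and every piece satisfies
\begin{equation}\label{eq:piece}
 |B|\le t+2r.
\end{equation}
A piece is \emph{regular} if, uniformly over labels $e$, only $o(|\cG|)$ members $\lambda$ have $e\in S_B\triangle S_\lambda$.

\emph{Every piece can be refined to a regular one, with $O(1)$ changes to $B$.}
Suppose that, along a subsequence, a label $(a,j)$ lies in $S_B\triangle S_\lambda$ for a positive proportion of the members. Keep only these members. If $(a,j)\notin S_B$, add a copy of $a$ to $B$; then $r$ is unchanged. Otherwise delete a copy of $a$; then $r$ drops by one. Either step raises $|B|-2r$ by one, so by \eqref{eq:piece} the process stops.

\emph{Regular pieces $(\cG,B,r)$ and $(\cG',B',r')$ with $|S_B\triangle S_{B'}|=O(1)$ satisfy}
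\begin{equation}\label{eq:twopieces}
 |B\cap B'|\ge t+r+r'.
\end{equation}
Take $\lambda$ uniform in $\cG$, and put $T=\lambda\cap B$ and $Y=\lambda\setminus B$. Define $\lambda',T',Y'$ from the second piece. By regularity, each value occurs in $Y^+$ with probability $o(1)$. Apply Lemma~\ref{lem:sprinkle} conditionally on $T$. The expected relative entropy of $Y^+$ given $T$ is at most
\[
 \log(\Delta/|\cG|)+H(T)+O(\theta)=O(\theta).
\]
Lemma~\ref{lem:coupling} thus gives a coupling in which $T,T'$ are independent and $Y$ avoids $Y'$ with probability $1-o(1)$. By regularity, with probability $1-o(1)$ we also have the following: $\lambda$ agrees with $B$, and $\lambda'$ with $B'$, on the labels in $S_B\triangle S_{B'}$; and the sets $S_B\setminus S_T$ and $S_{B'}\setminus S_{T'}$ are disjoint. When all this holds, $|\lambda\cap\lambda'|=|B\cap B'|-r-r'$. This proves~\eqref{eq:twopieces}. Taking the two pieces equal shows that every regular piece has $|B|=t+2r$.

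\emph{The ball.}
Since $|\cF|\ge\Delta$, Lemma~\ref{lem:centre} and Markov's inequality provide a piece. Refine it to a regular piece $(\cG,B,r)$.

To prove \eqref{eq:distance}, let $\Lambda$ be the maximum in that formula. Apply Lemma~\ref{lem:centre} to the equal mixture of the uniform distributions on $\cG$ and $\cO$, obtaining a multiset $B''$. Each label of $B''$ outside $S_B$ is missed by most of $\cG$, so $|B''\setminus B|\le C\Lambda$. As $|B''|\ge t-C\Lambda$, we also have $|B\setminus B''|\le C\Lambda$, and \eqref{eq:distance} follows.

Suppose that $\cO=\cF\setminus\cF_B$ has at least $c\Delta$ members along a subsequence. By \eqref{eq:distance}, it contains a piece with centre $B$, which we refine to a regular piece $(\cG',B',r')$. Then
\[
 t+r+r'\le|B\cap B'|\le t+2\min(r,r').
\]
So $r'=r$ and $B'=B$, which contradicts $\cG'\cap\cF_B=\varnothing$. Thus $|\cO|=o(\Delta)$, and the first inequality in~\eqref{eq:ballsize} follows.

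Each member of $\cF_B$ contains one of the at most $\binom{s+r-1}r$ multisets $T\subseteq B$ of size $t+r$. Those $T$ that omit a copy of $\max B$ account for $O(s^{r-1}q^r\Delta)=o(\Delta)$ members. The others have $\ex T\ge\ex B/(r+1)$. Hence \eqref{eq:upper} forces $\ex B=O(1/\gamma)$. Finally, every $T$ has at least $s-r$ distinct values, so $\ex T\ge s^2/2-O(s)$. Since $\gamma s=O(1/d)$, Lemma~\ref{lem:ratio}(1) gives the second inequality in~\eqref{eq:ballsize}. This completes the proof of Proposition~\ref{prop:approx}.\qed

\section{Partitions avoiding a family}\label{sec:avoid}

We need lower bounds for the number of partitions that avoid at least one member of a given family. The first bound loses only a constant factor. The second handles exponentially small families.

\subsection{Families of moderate measure}
\begin{lemma}\label{lem:moderate}
Fix $p\in(q_0,1/2)$. Let $d-O(1)\le L\le d$ and $m-O(1/\gamma)\le M\le m$. Let $\cV\subseteq2^{[n]}$ be an up-set generated by sets of size $O(\sqrt m)$, and put $w=\mu_{1-p}(\cV)$. There are constants $c,\delta>0$ such that, if $w\ge e^{-\delta/\gamma}$, then at least $cwZ(M,L)$ partitions with $L$ parts and excess $M$ avoid some member of $\cV$.
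\end{lemma}
\begin{proof}
Let $\cD=\{A:[n]\setminus A\in\cV\}$. This is a down-set with $\mu_p(\cD)=w$. Let the integer $h=O(\sqrt m)=O(1/\gamma)$ bound the sizes of the generators, and put $M_1=M-2h$. By Lemma~\ref{lem:ratio}(1), $Z(M_1,L)\ge cZ(M,L)$.

For a multiset $Q$ with $L-2$ parts, let
\[
 W(Q)=\max\bigl\{0,\lfloor(M_1+L-\sigma(Q))/2\rfloor-\max Q+1\bigr\}.
\]
This counts the partitions with $L$ parts and excess $M_1$ whose $L-2$ smallest parts form $Q$. If $W(Q)>0$, then there are $W(Q)+h$ such completions with excess $M$. Distinct completions use disjoint pairs, so a generator meets at most $h$ of the pairs. The number we seek is therefore at least the sum of $W(Q)$ over all $Q$ with $\supp Q\in\cD$.

Replacing all copies of a value by a larger unused value does not increase $W(Q)$. So we may shift $\cD$ and assume~\eqref{eq:shifted}. As $\cD$ is a down-set, the sum is at least $Z(M_1,L)\Pr[\supp\nu\in\cD]$, where $\nu$ is uniform among the partitions with $L$ parts and excess $M_1$. It remains to show that this probability is at least $w/4$.

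Fix $q_0<q'<p'<p$. Given the multiplicities of $1,\dots,a-1$, the value $a$ occurs in $\nu$ with probability $Z(M',L'-1)/Z(M',L')$, for some $L'\le L$ and $M'\ge M_1-aL$. By Lemma~\ref{lem:ratio}(2), there is $\delta'>0$ such that this is at most $q'$ for all $a\le\delta'/\gamma$. On these values, $\supp\nu$ is stochastically dominated by $\mu_{q'}$. Moreover, by \eqref{eq:atom}, the law of $\nu$ is $\pi$ conditioned on an event of probability at least $c/m$. We use the first fact for $j\le\delta'/\gamma$. We use the second for larger $j$, where $\log m=o(j)$. Chernoff's bound then gives
\[
 \Pr[|\supp\nu\cap[j]|>p'j]\le Ce^{-cj}\qquad\text{for all }j.
\]

Choose $J=\lceil C\log(C/w)\rceil$ with $C$ large. Then $J\le\delta'/\gamma$ if $\delta$ is small. With probability at least $1-w/4$, we have $|\supp\nu\cap[j]|\le p'j$ for all $j\ge J$. By Chernoff's bound, the sets $A\in\cD$ with $|A\cap[j]|\ge p'j$ for all $J\le j\le n$ have $\mu_p$-measure at least $w/2$. By domination, with probability at least $w/2$ the set $\supp\nu\cap[J]$ is contained in such an $A$. When both events occur, \eqref{eq:shifted} gives $\supp\nu\in\cD$.
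\end{proof}

\subsection{Exponentially small families}
The second bound rests on the following inequality.

\begin{lemma}\label{lem:Phi}
If $\kappa\ge c_1$ and $0<\tau\le1$, then $\Phi(\kappa-\tau,1)>\Phi(\kappa,1-\tau)$.
\end{lemma}
\begin{proof}
The difference vanishes at $\tau=0$. Its derivative is $\log(1/q_2)-v_1$, where $v_1=v(\kappa-\tau,1)$ and $q_2=q(\kappa,1-\tau)$. We show that this is positive for $0<\tau<1$. Both $v_1$ and $q_2$ decrease with $\kappa$, so we may take $\kappa=c_1>1.21$. Then $v(\kappa,1)=\log2$.

If $\tau\ge3/4$, then $I(v)<\pi^2/6$ gives $v_1<2.8$, while $q_2\le(1-\tau)^2/\kappa$ gives $\log(1/q_2)>2.9$.

Let $\tau\le3/4$. Since $I(v)/v$ decreases, $(\kappa-\tau)v_1\le\kappa\log2$. The function $(1-e^{-v})^2I(v)/v^2$ increases on $(0,\log2]$. Indeed, its logarithmic derivative is at least $(3\rho-2)/v$, where $\rho=v/(e^v-1)\ge\log2>2/3$. Hence $q_2^2\kappa/(1-\tau)^2\le\kappa/4$, and
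\[
 \log\frac1{q_2}-v_1\ge\log\frac1{1-\tau}-\frac{\tau\log2}{\kappa-\tau}
 \ge\frac{2\tau}{2-\tau}-\frac{0.7\tau}{1.21-\tau}>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
Let $q_0>0$ and fix $\delta>0$. Let $\cG$ be a family of partitions with $1\le|\cG|\le e^{-\delta d}\Delta$. Suppose that its members have the same number $d+O(1)$ of parts, have sum at most $n$, and avoid a common value $a_0=o(d)$. Let $L=d+O(1)$ and $N=n-o(d^2)$. Then, along a subsequence, at least $e^{cd}|\cG|$ members of $P_{N,L}$ avoid some member of $\cG$.
\end{lemma}
\begin{proof}
We have $n/d^2\to\kappa$ for some $\kappa>c_1$, and $\log\Delta=d\Phi(\kappa,1)+o(d)$. Fix a small $\eps>0$; the constants $C$ below do not depend on it. Put $\ell=\lceil\sqrt d\rceil$, and take as ground set an initial interval containing $[n]$ and consisting of consecutive blocks of length $\ell$. Let $\cV$ be the up-set generated by the supports of the members of $\cG$. Let $\cD$ be the family of complements of the members of $\cV$.

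\emph{Relaxing and shifting.}
Let $R$ be the number of multisets with support in $\cD$, at most $(1-\eps)d$ parts, and sum at most $(\kappa-\eps)d^2$. Given such a multiset, add copies of $a_0$ until it has $L-2$ parts. Then add two parts to reach the sum $N$. There are $\Omega(\eps d^2)$ pairwise disjoint choices for this pair, so the result can be made to avoid a member of $\cG$. This map is at most $L^3$-to-one. It thus suffices to prove $R\ge e^{cd}|\cG|$.

Call a multiset \emph{admissible} if it has as many parts as the members of $\cG$ and has sum at most $n$. Shifting $\cD$ to the right shifts $\cV$ to the left. This does not increase $R$, and does not decrease the number of admissible multisets with support in $\cV$. So we may assume that \eqref{eq:shifted} holds and that at least $|\cG|$ admissible multisets have support in $\cV$.

\emph{An upper bound for $|\cG|$.}
The \emph{type} of a support records its size in each block. For an admissible multiset, the block indices of the support sum to $O(d^{3/2})$. Hence there are $e^{O(d^{3/4})}$ types, and each meets $O(d^{3/4})$ blocks. Choose $S\in\cV$ whose type is shared by at least $e^{-o(d)}|\cG|$ admissible multisets. Let $x_a$ be the density of $S$ in the block containing $a$.

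Fix $\alpha',\beta'>0$, and put $\zeta_a'=e^{-\alpha'-\beta'a/d}$. There are at most $\exp\sum_ah(x_a)$ supports of the chosen type. Give a multiset $Q$ the weight $\prod_a(\zeta_a')^{m_Q(a)}$. Each admissible multiset has weight at least $e^{-(\alpha'+\beta'\kappa+o(1))d}$. The multisets with a given support of the chosen type have total weight $e^{o(d)}\prod_a(\zeta_a'/(1-\zeta_a'))^{x_a}$. Using the identity
\[
 h(x)+x\log\frac\zeta{1-\zeta}=\log\frac1{1-\zeta}-D(x\|\zeta),
\]
we obtain
\begin{equation}\label{eq:typeupper}
 \log|\cG|\le\Bigl(\alpha'+\beta'\kappa+\frac{\Li_2(e^{-\alpha'})}{\beta'}\Bigr)d-\sum_aD(x_a\|\zeta_a')+o(d).
\end{equation}

\emph{A lower bound for $R$.}
For $\alpha,\beta\ge\eps$, put $\zeta_a=e^{-\alpha-\beta a/d}$, $y_a=\min\{\zeta_a,1-x_a\}$, and
\[
 G(\alpha,\beta)=\alpha(1-2\eps)d+\beta(\kappa-2\eps)d+\sum_a\Bigl(\log\frac1{1-\zeta_a}-D(y_a\|\zeta_a)\Bigr).
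\]
The summand is the maximum of $h(y)+y\log(\zeta_a/(1-\zeta_a))$ over $0\le y\le1-x_a$. It is therefore nonnegative and continuously differentiable. Let $(\alpha,\beta)$ minimize $G$ on $[\eps,\infty)^2$. Since $G(1,1)=O(d)$, we have $\alpha,\beta\le C$.

Let $\nu$ be a random multiset with independent multiplicities, where $a$ has multiplicity $j\ge1$ with probability $y_a(1-\zeta_a)\zeta_a^{j-1}$. Direct calculation gives
\[
 G_\alpha=(1-2\eps)d-\E|\nu|,\qquad G_\beta=(\kappa-2\eps)d-\E\sigma(\nu)/d,\qquad
 H(\nu)=G-\alpha G_\alpha-\beta G_\beta.
\]
At the minimum both derivatives are nonnegative, and each vanishes unless its variable equals $\eps$. Hence $H(\nu)\ge G-C\eps d$.

We have $\zeta_a\le e^{-\eps-\eps a/d}$. By Chernoff's bound, with probability $1-e^{-\Omega_\eps(d)}$ the multiset $\nu$ has at most $(1-\eps)d$ parts, has sum at most $(\kappa-3\eps/2)d^2$, and takes a value of probability at most $e^{-H(\nu)+\eps d}$. In a block met by $S$, Markov's inequality shows that $\supp\nu$ has at most $\ell(1-x_a)$ elements with probability at least $1/(\ell+1)$. By independence, this holds in all blocks with probability at least $e^{-o(d)}$. So at least $e^{H(\nu)-\eps d-o(d)}$ multisets have all these properties.

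Add $\ell$ to every part of such a multiset. The new support has, in every initial interval, at most as many elements as the complement of $S$. By \eqref{eq:shifted} it lies in $\cD$, and the new multiset is counted by $R$. Therefore
\begin{equation}\label{eq:Rlower}
 \log R\ge G-C\eps d-o(d).
\end{equation}

\emph{Comparing the bounds.}
Put $f_a=1-y_a/\zeta_a$. Then $0\le f_a\le x_a$, so we may assume that $\frac1d\sum_af_a\to\tau\in[0,1]$. Define
\[
 \Xi_a=f_a\log\frac1{1-\zeta_a}-D(y_a\|\zeta_a).
\]
Since $\zeta_a$ decreases with $a$,
\[
 \sum_a(1-f_a)\log\frac1{1-\zeta_a}\ge\frac d\beta\Li_2(e^{-\alpha-\beta\tau})-o(d).
\]
Writing $\alpha+\beta\kappa=(\alpha+\beta\tau)+\beta(\kappa-\tau)$ and using \eqref{eq:Phi}, we find
\begin{equation}\label{eq:Glower}
 G\ge d\Phi(\kappa-\tau,1)+\sum_a\Xi_a-C\eps d-o(d).
\end{equation}

Convexity of $D$ gives $\Xi_a\ge0$. We also claim that
\[
 \Xi_a\ge f_a\log(1/\zeta_a')-D(x_a\|\zeta_a').
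\]
This is clear if $f_a=0$. Otherwise $x_a=1-y_a=1-\zeta_a+\zeta_af_a$, and the difference of the two sides is an affine function of $f_a$. This function equals $D(1-\zeta_a\|\zeta_a')\ge0$ at $0$ and vanishes at $1$, which proves the claim. Sum over $a$, use $\log(1/\zeta_a')\ge\alpha'$ and \eqref{eq:typeupper}, and optimize over $\alpha',\beta'$. This yields
\[
 \sum_a\Xi_a\ge\max\{0,\log|\cG|-d\Phi(\kappa,1-\tau)\}-o(d).
\]
Together with \eqref{eq:Rlower}, \eqref{eq:Glower} and $|\cG|\le e^{-\delta d}\Delta$, it gives
\[
 \frac1d\log\frac R{|\cG|}\ge\Phi(\kappa-\tau,1)-\min\{\Phi(\kappa,1)-\delta,\ \Phi(\kappa,1-\tau)\}-C\eps-o(1).
\]
The main term is continuous in $\tau$, and is positive on $[0,1]$ by Lemma~\ref{lem:Phi}. Choosing $\eps$ small completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
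Consider any sequence of parameters satisfying the hypotheses with $d\to\infty$, and a largest family $\cF$ for each. For the first assertion it suffices to show that, along a subsequence, $\cF$ is a ball of fixed radius. Lemma~\ref{lem:large} settles the case $m\ge d^{30}$, so we may assume~\eqref{eq:standing}.

Take $B$ and $r$ from Proposition~\ref{prop:approx}, and put $\cO=\cF\setminus\cF_B$. If $\cO$ is empty, then $\cF=\cF_B$. Suppose that it is not, so that $\beta=|\cO|/\Delta$ satisfies $0<\beta=o(1)$. We shall find more than $|\cO|$ members of $\cF_B\setminus\cF$. Then $|\cF_B|>|\cF|$, a contradiction.

Let $T',T\subseteq B$ satisfy $|T'|<t+r=|T|$ and $|T\cap T'|<t$. Put
\[
 \cG=\{\lambda\setminus T:\lambda\in\cO,\ \lambda\cap B=T'\}.
\]
Its members have $d+t-|T\cap T'|$ parts and a common excess at most $m$. Let $\nu$ have $d-r$ parts and excess $m-\ex T$. If $\nu$ avoids $\lambda\setminus T\in\cG$, then $|(T+\nu)\cap\lambda|=|T\cap T'|<t$. Hence
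\begin{equation}\label{eq:excluded}
 \nu\text{ avoids a member of }\cG\quad\Longrightarrow\quad T+\nu\in\cF_B\setminus\cF.
\end{equation}
By Lemma~\ref{lem:ratio}(1), the total number of partitions $\nu$ with this size and excess is at least $cq^r\Delta$. Let $\cV$ be the up-set generated by the supports of the members of $\cG$.

\emph{The case $q_0>0$.}
There are boundedly many $T'$, so we can choose one with $|\cG|\ge c|\cO|$. A suitable $T$ exists, because $r=0$ or $B$ is a set. Fix $p\in(q_0,1/2)$. By \eqref{eq:upset} and \eqref{eq:power},
\[
 w=\mu_{1-p}(\cV)\ge c\beta^\eta
\]
for a constant $\eta<1$. If $w\ge e^{-\delta/\gamma}$, then Lemma~\ref{lem:moderate} and \eqref{eq:excluded} give at least $c\beta^\eta\Delta>|\cO|$ members of $\cF_B\setminus\cF$.

Otherwise $\beta\le e^{-cd}$. Choose $a_0$ with $m_{T'}(a_0)<m_T(a_0)$. Then $a_0=o(d)$, and all members of $\cG$ avoid $a_0$. Lemma~\ref{lem:small} now gives at least $e^{cd}|\cG|>|\cO|$ members of $\cF_B\setminus\cF$.

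\emph{The case $q_0=0$.}
Put $\Lambda=\log(1/\beta)$. By \eqref{eq:distance}, at least half of $\cO$ has $|B\setminus\lambda|\le C\Lambda$. These members have at most $(s+1)^{C\Lambda}$ different intersections with $B$. So we can choose $T'$ with $|T'|\ge t-C\Lambda$ and $|\cG|\ge q^{C\Lambda}\Delta$.

Take $T=B\setminus R$, where $R$ is a set of $r$ distinct values of $B$. If $|T'|<t$, any $R$ gives $|T\cap T'|<t$. If $|T'|\ge t$, all but at most $2r$ values have the same multiplicity in $T'$ as in $B$, and any $R$ consisting of such values will do. By \eqref{eq:ballsize}, we have $s\ge c/q$ when $r\ge1$. So there are at least $cq^{-r}$ choices for $R$.

For each choice, let $\cV_R=\{A\in\cV:R\subseteq A\}$. By \eqref{eq:upset}, $\mu_q(\cV_R)\ge q^r\mu_q(\cV)\ge q^{C\Lambda}$. If $p>0$ is a small enough constant, then \eqref{eq:power} gives
\[
 \mu_{1-p}(\cV_R)\ge(1-p)^{C\Lambda}\ge\beta^{1/2}.
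\]
Also $\mu_{1-p}(\cV_R)\ge e^{-O(\sqrt m)}$, and $\gamma\sqrt m\asymp\sqrt q\to0$. Thus Lemma~\ref{lem:moderate} applies. It gives at least $c\beta^{1/2}q^r\Delta$ partitions $\nu$ that avoid both $R$ and a member of $\cG$. For these, $(T+\nu)\cap B=T$, so different choices of $R$ give different partitions. In total $|\cF_B\setminus\cF|\ge c\beta^{1/2}\Delta>|\cO|$. This proves the first assertion.

\emph{The centre for fixed $t$.}
If $r=0$, then $\cF$ is the canonical star. Let $r\ge1$. Since $s\le t+2r$, \eqref{eq:ballsize} excludes $q_0=0$. So $B$ is a set with $\max B=o(d)$. If $B\ne[t+2r]$, choose $a<b$ with $a\notin B$ and $b\in B$, and let $B'$ be $B$ with $b$ replaced by $a$.

Both balls contain all partitions with at least $t+r$ values in $B\setminus\{b\}$. Their other members have exactly $t+r-1$ such values, and contain $b$ or $a$ respectively. Replace one copy of $b$ by $a$, and add $b-a$ to the largest part, which exceeds $\max B$. This maps the other members of $\cF_B$ injectively to those of $\cF_{B'}$. The image misses the members whose two largest parts are equal, and such members exist. Hence $|\cF_{B'}|>|\cF_B|$, a contradiction.
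\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Again we argue along a sequence with $d\to\infty$, in which $t$ is fixed or tends to infinity. For fixed $t$ we have $m_0\sim tc_td^2$, and $m/d^2=tc_t$ corresponds to $q=1/(t+1)$. If $t\to\infty$ and $m\ge\eps m_0$, then $q\to0$ and $c_t\to1$. In that case $w=qd$ satisfies
\begin{equation}\label{eq:w}
 w\sim\frac{d^3}m\sim\frac{m_0}m\cdot\frac1{\varphi x},\qquad\gamma\sim\frac{q^2}w.
\end{equation}

\emph{Part (1).}
By Lemma~\ref{lem:large}, we may assume $m\le d^{30}$. Then \eqref{eq:standing} holds. By Section~\ref{sec:complete}, a largest family is a ball $\cF_B$ as in Proposition~\ref{prop:approx}. We must exclude $r\ge1$.

If $q_0>0$, then $q_0<1/(t+1)$, and \eqref{eq:ar} forces $r=0$. Let $q_0=0$ and $r\ge1$, and put $y=qs$. By \eqref{eq:ballsize}, $y$ is bounded away from zero, so $t\to\infty$. Moreover,
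\begin{equation}\label{eq:need}
 \frac{y^r}{r!}e^{-y^2/(2w)}\ge1-o(1).
\end{equation}
By \eqref{eq:w}, we have $w\le\eta/(\varphi x)$ for a constant $\eta<1$.

If $x=e^{-1/2}$, then $w\le\eta e$. The left side of \eqref{eq:need} is largest at $y^2=rw$. As $r!\ge r^{r/2}$, it is at most $(w/e)^{r/2}\le\sqrt\eta$, a contradiction.

Otherwise $x=t/d$. Then $s\le t+2r$ gives $\zeta:=\varphi y\le\eta+o(1)$. In particular $y<2$, so $y^r/r!\le y$. Using $x=2\varphi\log(1/\varphi)$ and $\varphi\ge e^{-1/2}$, we bound the left side of \eqref{eq:need} by
\[
 ye^{-\varphi xy^2/2}=\zeta\varphi^{\zeta^2-1}\le\zeta e^{(1-\zeta^2)/2}.
\]
The last function increases strictly on $[0,1]$ and equals $1$ at $\zeta=1$. This again contradicts~\eqref{eq:need}.

\emph{Part (2).}
For fixed $t$, \cite[Lemma~5.2]{PS} shows that the ball with centre $[t+2]$ has size
\[
 \bigl((t+2)q-(t+1)q^2+o(1)\bigr)\Delta=\bigl(1+(1-q)((t+1)q-1)+o(1)\bigr)\Delta.
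\]
This exceeds $\Delta$, because $q$ stays in a compact subinterval of $(1/(t+1),1)$.

Let $t\to\infty$. Then \eqref{eq:standing} holds, and \eqref{eq:w} gives $w\ge\eta/(\varphi x)$ with $\eta=1+\eps$. Put $s=\lfloor\eta/(q\varphi)\rfloor$. Then $s\le xd\le t$ and $\gamma s^2/2\le\eta\log(1/\varphi)+o(1)$. Let $B$ consist of $1,2,\dots,s+2$ together with $t-s$ further ones. By Lemma~\ref{lem:ratio}(1), for each $a\in[s+2]$ the number of partitions with $B\setminus\lambda=\{a\}$ is
\[
 Z(m-\ex B+a-1,d-1)-Z(m-\ex B,d-2)=(1+o(1))qe^{-\gamma s^2/2}\Delta.
\]
Since $1<\eta<2$, for large $d$ we obtain
\[
 \frac{|\cF_B|}\Delta\ge\eta\varphi^{\eta-1}-o(1)\ge\eta e^{-(\eta-1)/2}-o(1)>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
We have $m_0(d,t)\le c_1tk^2$, so Theorem~\ref{thm:threshold}(1) covers all large $d$. For bounded $d\ge2$ use Lemma~\ref{lem:large}. For $d=1$, two partitions with $k-1$ common parts are equal, so the largest families are singletons, and these are full $t$-stars. The last assertion is Theorem~\ref{thm:threshold}(2) with $t=1$.
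\end{proof}

\begin{remark}[An exact criterion]
Fix $t\ge2$ and $\eps>0$, and let $d$ be large and $m\ge(c_1+\eps)d^2$. Then the canonical star is largest if and only if it is at least as large as the ball with centre $[t+2]$. Indeed, along sequences with $q_0\ne1/(t+1)$ this follows from the proof of Theorem~\ref{thm:threshold}. If $q_0=1/(t+1)$, then \eqref{eq:ar} forces $r\le1$ in Theorem~\ref{thm:complete}.
\end{remark}

\section{Concluding remarks}\label{sec:conclude}
Theorem~\ref{thm:complete} covers every $t$ at the order of magnitude of the threshold, but it does not cover all $n$. We do not know whether largest families are balls when $m\ge(c_1+\eps)d^2$ but $m=o(\min(t,d)d^2)$. There the radius should be unbounded, and the problem resembles the complete intersection problem for product measures with unequal probabilities; see Wu and Feng~\cite{WF} for a star bound in that setting. We also do not describe the extremal families for $m\le c_1d^2$. In particular, for $t=1$ the threshold is determined only to first order. Finally, for growing $t$ we have not identified the best centre exactly, and the proof gives no explicit value of $d_0$.

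\end{document}
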